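\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{On Convex Least Squares Estimation at a Point,\\ whether or not the Truth is Convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a local form of Marshall's inequality for the convex least squares estimator (LSE) that does not require the truth to be convex. It implies that the LSE of any convex density attains the local minimax rate at every interior point of the support. This removes the log-log factor from the boundary rates of Chen and Wellner (2016), and we obtain the limit distributions at those points. At the right end of the support of the triangular density, the factor turns out to be real. We also prove their conjecture on misspecification: where the convex projection of the truth is linear, the rate is $n^{-1/2}$ and, for a continuous truth, the limit is given by a restricted invelope process. In regression, we show that the classical LSE attains the local modulus of continuity up to an absolute constant, for every convex function, every design and every design point.
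\end{abstract}

\tableofcontents

\section{Introduction}

Least squares under a convexity constraint needs no bandwidth, and one would like to know whether it nevertheless smooths by the right amount at each point. For a convex density $f_0$ with $f_0''(x_0)>0$, Groeneboom, Jongbloed and Wellner (2001a,b) obtained the rate $n^{-2/5}$ for the least squares estimator (LSE) $\hat f_n$. They described the limit through the ``invelope'' of an integrated Brownian motion with drift. Chen and Wellner (2016) treated the opposite extreme, in which $f_0$ is linear on an interval $(a,b)$, and established the rate $n^{-1/2}$ and a limit process inside that interval.

Their work leaves three questions.
\begin{enumerate}
\item At $a$ and $b$, their bounds cover three particular local shapes and exceed the optimal rates by $\sqrt{\log\log n}$. Is this factor needed, and what is the limit distribution?
\item Cai and Low (2015) showed that the difficulty of estimating an individual convex function at a point is measured by a local modulus of continuity. They attained this benchmark with an estimator built for the purpose. Does the LSE attain it for every convex function?
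\item If $f_0$ is not convex, its convex projection $f^*$ has linear pieces. Chen and Wellner conjectured that on these pieces the rate is $n^{-1/2}$, with a limit described by a more restricted invelope. Is this so?
\end{enumerate}

We prove that local averages of $\hat f_n-f^*$ are bounded by a maximal function of the empirical process, whatever the shape of $f_0$ (Theorem~\ref{thm:marshall}). It follows that
\[
\hat f_n(x)-f^*(x)=O_p\Big(\inf_{0<h\le x/2}\Big\{\frac{f^*(x+h)+f^*(x-h)}2-f^*(x)+\frac1{\sqrt{nh}}\Big\}\Big)
\]
wherever $f_0$ is locally bounded (Theorem~\ref{thm:oracle}). For convex $f_0$ with $f_0(x)>0$, no estimator improves on this rate in the local minimax sense. Positivity cannot be dropped: at the right end of the support of the triangular density, the LSE misses the benchmark by exactly $\sqrt{\log\log n}$ (Theorem~\ref{thm:end}). Theorem~\ref{thm:local} gives the limit distribution for a general local shape, including the three boundary cases. Theorem~\ref{thm:mis} completes the proof of the conjecture for continuous $f_0$. Its limit process has a feature that is absent under convexity, namely that adjacent linear pieces may interact. For regression, Theorem~\ref{thm:design} answers the second question with an absolute constant and with no condition on the spacing of the design.

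The earlier pointwise results that we know of assume a convex truth with a prescribed local expansion. Besides the papers above, see Mammen (1991), Ghosal and Sen (2017), and Deng, Han and Sen (2020). D\"umbgen, Freitag and Jongbloed (2004) give uniform rates over H\"older classes. Guntuboyina and Sen (2015) and Bellec (2018) bound the global risk and allow misspecification. Under monotonicity, the second question was settled by Cator (2011), and misspecification was studied by Jankowski (2014). Pointwise or uniform bounds for other estimators have been obtained by Chatterjee (2024) and Peng (2026).

Theorem~\ref{thm:marshall} localizes, at the price of a larger constant, the inequalities of D\"umbgen, Rufibach and Wellner (2007) and Balabdaoui and Rufibach (2008), which need a convex truth. Its proof uses two known ideas. The first is that a projection onto a polyhedral cone inherits Lipschitz bounds from the linear projections onto its faces; Wang and Shen (2012) used this for convex splines in the supremum norm. The second is the geometric decay of linear spline projections (Ciesielski, 1963; see also Passenbrunner and Shadrin, 2014). The perturbation behind Theorem~\ref{thm:design} is in the spirit of the hardest one-dimensional subproblem of Donoho (1994).

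Section~\ref{sec:density} treats densities. It begins with the local inequality, and turns to rates in Section~\ref{sec:rate} and to limit distributions in Sections~\ref{sec:local} and~\ref{sec:mis}. Regression is the subject of Section~\ref{sec:reg}. The appendices contain the more technical proofs.

\section{Estimation of a density function}\label{sec:density}

Let $\FF_n$ be the empirical distribution function of $n$ independent observations from a density $f_0$ on $(0,\infty)$ with distribution function $F_0$. The LSE $\hat f_n$ minimizes $\frac12\int g^2-\int g\,d\FF_n$ over the integrable convex functions on $[0,\infty)$. If $f_0$ is convex, put $f^*=f_0$. Otherwise we assume that $f_0\in L^2$, and $f^*$ is its projection onto the convex functions in $L^2(0,\infty)$. The primitives $\hat F_n$ and $F^*$ of $\hat f_n$ and $f^*$ vanish on $(-\infty,0]$.

A \emph{knot} of a convex function $g$ is a point in the support $\cS(g)$ of the measure $dg'$. The symbol $g'$ stands for either one-sided derivative, and $\av_Jg$ is the average of $g$ over $J$. Constants $c,C$ are absolute unless we say otherwise. We measure curvature and noise by
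\[
\Delta_g(x,h)=\frac{g(x+h)+g(x-h)}2-g(x),\qquad
M_h(X;x)=\esssup_{t\in\RR}\frac{|X(t)-X(x)|}{h\vee|t-x|}.
\]

\subsection{A local Marshall inequality}

Let $I$ be an open interval, and let $g$ be convex on $I$ and integrable on its bounded subsets. We call $g$ a \emph{fit} to $Q:\RR\to\RR$ if there is a locally Lipschitz function $D:\RR\to[0,\infty)$, the \emph{gap}, such that $D'(t)=o(|t|)$ as $|t|\to\infty$ and
\begin{equation}\label{eq:fit}
D=0\ \text{ on }\cS(g)\cup I^c,\qquad D'(t)=\int_0^tg\one_I-Q(t)+\text{const}\quad\text{a.e.}
\end{equation}

These are the first-order conditions of least squares. By Lemma~2.2 of Groeneboom, Jongbloed and Wellner (2001b), $\hat f_n$ is a fit to $\FF_n$ on $(0,\infty)$, with gap $\hat D_n(t)=\int_0^t(\hat F_n-\FF_n)$. Likewise $f^*$ is a fit to $F_0$, with gap $D_0(t)=\int_0^t(F^*-F_0)$. Indeed, perturbing $f^*$ in the direction $(t-\cdot)_+$ gives $D_0(t)\ge0$. Perturbing it in the directions $\pm\int_K(t-\cdot)_+\,df^{*\prime}(t)$, with $K$ compact, gives $D_0=0$ on $\cS(f^*)$. The growth condition holds because $F^*(t)=O(\sqrt t)$.

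\begin{thm}[Local Marshall inequality]\label{thm:marshall}
Let $g_1,g_2$ be fits to $Q_1,Q_2$ on $I$. For every compact interval $J\subset\bar I$ of length $h>0$ and every $x\in J$,
\[
|\av_J(g_1-g_2)|\le74\,M_h(Q_1-Q_2;x).
\]
\end{thm}

The proof is in Appendix I. Convexity turns averages into values.

\begin{cor}[Pointwise comparison]\label{cor:point}
Let $[x-h,x+h]\subset I$, $M=M_h(Q_1-Q_2;x)$ and $\Delta=\Delta_{g_2}(x,h)$. Then
\[
|g_1(x)-g_2(x)|\le\Delta+370M,\qquad h\,|g_1'(x)-g_2'(x)|\le4\Delta+888M.
\]
Moreover, $g_1(x)-g_2(x)\ge-2\Delta_{g_2}(x\pm h/2,h/2)-370M$ for either sign.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:point}]
Every convex $g$ satisfies
\begin{equation}\label{eq:sandwich}
2\av_{[x,x+h/2]}g-\av_{[x,x+h]}g\le g(x)\le\av_{[x-h,x+h]}g.
\end{equation}
The slack is at most $2\Delta_g(x+h/2,h/2)$ on the left and $\Delta_g(x,h)$ on the right. Apply \eqref{eq:sandwich} to $g_1$, pass to $g_2$ by Theorem~\ref{thm:marshall} and $M_{h/2}\le2M_h$, and use the bounds on the slack. This gives $g_1(x)-g_2(x)\le\Delta+74M$ and, with the reflected inequality, the last assertion. The first assertion follows because $\Delta_g(x+h/2,h/2)+\Delta_g(x-h/2,h/2)\le\Delta_g(x,h)$.

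For the derivative, convexity gives
\[
\tfrac h2g_1'(x+)\le\av_{[x,x+h]}g_1-g_1(x),\qquad \av_{[x,x+h]}g_2-g_2(x)\le\tfrac h2g_2'(x-)+\Delta.
\]
Hence $h\{g_1'(x+)-g_2'(x-)\}\le4\Delta+888M$. Reflection gives the lower bound.
\end{proof}

\subsection{Rate of convergence}\label{sec:rate}

Put $p(r)=\max\{F_0(x+r)-F_0(x),F_0(x)-F_0(x-r)\}$ and $\bar f(x)=\sup_{r>0}p(r)/r$. This is finite if $f_0$ is bounded near $x$, and it is at most $1/x$ if $f_0$ is convex.

\begin{thm}[Pointwise oracle inequality]\label{thm:oracle}
For all $n\ge1$, $0<h<x$ and $\nu\ge1$, with probability at least $1-13e^{-\nu}$,
\[
|\hat f_n(x)-f^*(x)|+h\,|\hat f_n'(x)-f^{*\prime}(x)|\le5\Delta_{f^*}(x,h)+C\bigg(\sqrt{\frac{\bar f(x)\nu}{nh}}+\frac\nu{nh}\bigg).
\]
In particular, if $\bar f(x)<\infty$ then $\hat f_n(x)-f^*(x)=O_p(\rho_n(x))$, where
\[
\rho_n(x)=\inf_{0<h\le x/2}\big\{\Delta_{f^*}(x,h)+(nh)^{-1/2}\big\}.
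\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $X=\FF_n-F_0$, and let $N$ count the observations in $(x,x+r]$. By Bernstein's inequality, $|N-EN|\le\sqrt{2np(r)\nu}+\nu$ with probability at least $1-2e^{-\nu}$. Given $N$, the Dvoretzky--Kiefer--Wolfowitz inequality (Massart, 1990) shows that, with probability at least $1-2e^{-\nu}$, the counts in all the intervals $(x,t]$, $t\le x+r$, are within $\sqrt{N\nu/2}$ of their conditional means. Treating the left side in the same way, we obtain
\begin{equation}\label{eq:shell}
P\Big\{\sup_{|t-x|\le r}|X(t)-X(x)|>3\sqrt{p(r)\nu/n}+2\nu/n\Big\}\le8e^{-\nu}.
\end{equation}
Use this with $(2^jh,\nu+j)$ in place of $(r,\nu)$ for $j\ge0$. Since $(\nu+j)2^{-j}\le\nu$,
\begin{equation}\label{eq:noise}
P\Big\{M_h(X;x)>6\sqrt{\bar f(x)\nu/(nh)}+4\nu/(nh)\Big\}\le13e^{-\nu}.
\end{equation}
Now apply Corollary~\ref{cor:point}. For the last assertion, note that $\rho_n(x)\to0$, so $nh\to\infty$ for a nearly optimal $h$.
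\end{proof}

If $f^*$ is linear on $(a,b)$, then Corollary~\ref{cor:point} and the bound $M_h\le2\|\FF_n-F_0\|_\infty/h$ give, for every $\delta>0$,
\begin{equation}\label{eq:rootn}
\sup_{[a+\delta,b-\delta]}\big(|\hat f_n-f^*|+|\hat f_n'-f^{*\prime}|\big)=O_p(n^{-1/2}).
\end{equation}
This is the conjectured rate. The boundary cases (A)--(C) of Chen and Wellner (2016) have the form
\begin{equation}\label{eq:ABC}
f_0(x_0+t)=f_0(x_0)+K_1t+K_2(\pm t)_+^\alpha\quad\text{for small }|t|,\qquad K_2>0,\ \alpha\ge1.
\end{equation}
Here $\rho_n(x_0)$ is of order $n^{-\alpha/(2\alpha+1)}$, so the log-log factor disappears. Their $O_p(n^{-1/2})$ bound on the negative part of the error also follows, from the last assertion of Corollary~\ref{cor:point}.

\begin{prop}[Optimality]\label{prop:lower}
Let $f_0$ be convex, $x>0$ and $f_0(x)>0$. There are convex densities $f_{1,n}$ and a constant $c>0$, depending on $f_0$ and $x$, such that all estimators $T_n$ satisfy
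\[
\liminf_{n\to\infty}\max_{f\in\{f_0,f_{1,n}\}}P_f\{|T_n-f(x)|\ge c\rho_n(x)\}>0.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take $f_{1,n}=(f_0+\psi)/(1+\int\psi)$, with $\psi\ge0$ as follows. If $x$ is not a knot, then $\rho_n(x)$ is of order $n^{-1/2}$, and we put $\psi(t)=n^{-1/2}(x-t)_+$. If $x$ is a knot, choose $h_n\to0$ with $\Delta_{f_0}(x,h_n)=(nh_n)^{-1/2}$. Let $f_0+\psi$ be $f_0$ with its graph over $[x-h_n,x+h_n]$ replaced by the chord. Then $\psi\le2\psi(x)=2(nh_n)^{-1/2}$ and $\rho_n(x)\le2\psi(x)$.

In both cases $|f_{1,n}(x)-f_0(x)|$ is at least a constant times $\rho_n(x)$, and $\chi^2(f_{1,n},f_0)\le\int\psi^2/f_0=O(1/n)$. Le Cam's two-point argument applies.
\end{proof}

The LSE is not optimal at every point where $f_0$ vanishes. For the triangular density, Chen and Wellner observed that the rate at the point $1$ is slower than $n^{-1/2}$. We determine it exactly; the proof is in Appendix III.

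\begin{thm}[The end of the support]\label{thm:end}
Let $f_0(t)=2(1-t)_+$. With probability tending to one,
\[
c\sqrt{n^{-1}\log\log n}\le\hat f_n(1)\le C\sqrt{n^{-1}\log\log n}.
\]
On the other hand, every convex density $f$ satisfies $f(1)\le2\|\sqrt f-\sqrt{f_0}\|_2$, so the local Hellinger modulus at this point is at most $2n^{-1/2}$.
\end{thm}

\subsection{Asymptotic distribution at the boundary points}\label{sec:local}

We shall use the following compactness property. If convex functions $g_n$ have bounded integrals over each compact interval, then they are locally bounded by \eqref{eq:sandwich}, so a subsequence converges locally uniformly. Every knot of the limit is then a limit of knots of the $g_n$, and the derivatives converge wherever the limit is differentiable.

Let $x_0>0$ and $f_0(x_0)>0$, and let $f_0=f^*$ near $x_0$, as is automatic for convex $f_0$. Suppose that, for a tangent line $\ell$ at $x_0$ and some $h_n\to0$,
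\begin{equation}\label{eq:shape}
q_n(t):=\sqrt{nh_n}\,(f^*-\ell)(x_0+h_nt)\to q(t)\qquad(t\in\RR),
\end{equation}
where $q$ is finite and not affine. This forces $nh_n\to\infty$. Under \eqref{eq:ABC} it holds with $h_n=n^{-1/(2\alpha+1)}$ and $q(t)=K_2(\pm t)_+^\alpha$.

\begin{thm}[Limit process and asymptotic distribution]\label{thm:local}
Let $w=\sqrt{f_0(x_0)}\,W$ for a two-sided Brownian motion $W$, and let $Y(t)=\int_0^t\{w(s)+\int_0^sq\}\,ds$. Almost surely there is exactly one $H\in C^2(\RR)$ such that
\begin{enumerate}[(1)]
\item $H\ge Y$;
\item $H^{(2)}$ is convex;
\item $H=Y$ at the knots of $H^{(2)}$;
\item $H'(t)-Y'(t)=o(|t|)$ as $|t|\to\infty$.
\end{enumerate}
The processes $\hat q_n(t)=\sqrt{nh_n}\,(\hat f_n-\ell)(x_0+h_nt)$ converge weakly to $H^{(2)}$, uniformly on compact sets, and
\[
\Big(\sqrt{nh_n}\,\{\hat f_n(x_0)-f_0(x_0)\},\ \sqrt{nh_n^3}\,\{\hat f_n'(x_0)-\ell'\}\Big)\stackrel d\to\big(H^{(2)}(0),H^{(3)}(0)\big).
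\]
The law of $H^{(2)}(0)$ has unbounded support, so the rate is exact.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{Uniqueness.} The conditions say that $H^{(2)}$ is a fit to $Y'$ on $\RR$, with gap $H-Y$. By Theorem~\ref{thm:marshall}, two solutions have the same second derivative $g$. Since $w(t)=o(|t|)$, condition (4) gives
\begin{equation}\label{eq:sublinear}
\int_0^t(g-q)=o(|t|).
\end{equation}
This prevents $g$ from being affine, for then the convex function $q-g$ would tend to infinity in one direction. At a knot of $g$ both solutions are tangent to $Y$, so they coincide.

\emph{Existence and convergence.} Let $X=\FF_n-F_0$ and $w_n(t)=\sqrt{n/h_n}\,\{X(x_0+h_nt)-X(x_0)\}$. This local empirical process converges weakly to $w$ on compact sets. By \eqref{eq:noise}, $M_R(w_n;0)=\sqrt{nh_n}\,M_{Rh_n}(X;x_0)$ is $O_p(R^{-1/2})$, uniformly in $n$ and $R\ge1$. Hence the convergence holds in the norm $M_1(\cdot\,;0)$. By the almost sure representation theorem (van der Vaart and Wellner, 1996, Theorem~1.10.4), we may fix an outcome with $M_1(w_n-w;0)\to0$.

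Theorem~\ref{thm:marshall} gives $|\int_0^t(\hat q_n-q_n)|\le74\,|t|\,M_{|t|}(w_n;0)$. So every subsequence has a further one along which $\hat q_n$ converges to a convex function $g$ satisfying \eqref{eq:sublinear}. This $g$ has a knot $z$, which is a limit of knots $z_n$ of $\hat q_n$.

Put $G_n(t)=\sqrt{n/h_n^3}\,\hat D_n(x_0+h_nt)\ge0$. On each compact set, for large $n$,
\[
G_n'(t)=\int_0^t(\hat q_n-q_n)-w_n(t)+c_n
\]
with constants $c_n$. Since $G_n(z_n)=0$ is a minimum, zero lies between the one-sided derivatives of $G_n$ at $z_n$. Hence $c_n$ converges, and $G_n$ converges with its derivative to a function $G\ge0$. This function vanishes on $\cS(g)$, and $G'(t)=o(|t|)$. Thus $H=Y+G$ satisfies (1)--(4) with $H^{(2)}=g$. By uniqueness, the whole sequence converges.

\emph{The point zero.} A knot of $H^{(2)}$ at zero would give $G(0)=G'(0)=0$, and therefore $\int_0^tw\le O(t^2)$ as $t\downarrow0$. This has probability zero, because $\limsup_{t\downarrow0}t^{-3/2}\int_0^tW=\infty$ by scaling and Blumenthal's zero-one law. So $\hat q_n'(0)\to H^{(3)}(0)$.

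Finally, let $q^T$ be $q$ with its graph over $[-T,T]$ replaced by the chord. It is a fit to its own primitive, with gap zero. Corollary~\ref{cor:point} gives
\[
|H^{(2)}(0)-q^T(0)|\le370\,M_T\Big(w-\int_0^\cdot(q^T-q);0\Big).
\]
By the Cameron--Martin theorem, the right side is less than one with positive probability. Since $q^T(0)\to\infty$ as $T\to\infty$, the support is unbounded.
\end{proof}

\subsection{Asymptotic distribution under misspecification}\label{sec:mis}

Put $Z=\{D_0=0\}$. Then $f_0=f^*$ almost everywhere on $Z$, and $\cS(f^*)\subset Z$. Every point outside $Z$ lies in a bounded interval on which $f^*$ is linear. To see that it is bounded, note that beyond a last knot we would have $f^*=0$, so that $D_0$ would be concave and hence zero.

Assume that $f_0$ is continuous at the isolated knots of $f^*$. At such a knot $z$, put
\[
\gamma_z=f^*(z)-f_0(z)=D_0''(z)\ge0,\qquad\kappa_z=f^{*\prime}(z+)-f^{*\prime}(z-)>0.
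\]
Call $z$ \emph{soft} if $\gamma_z>0$; then $D_0>0$ on a punctured neighborhood of $z$. All other knots, and the origin, are called \emph{hard}.

Let $(a,b)$ be a bounded maximal interval on which $f^*$ is linear. Let $A$ be the largest hard point not exceeding $a$, and let $B$ be the smallest hard point that is at least $b$. If there is no such point, put $B=\infty$. In that case the soft knots tend to infinity, since a last knot would have $f^*(z)=0$ and be hard.

\begin{thm}[Restricted invelope and asymptotic distribution]\label{thm:mis}
Let $X(t)=\mathbb U(F_0(t))$ for a Brownian bridge $\mathbb U$, and let $Y(t)=\int_0^tX$. Almost surely there is exactly one continuously differentiable function $H$ on $[A,B]\cap\RR$, with $H'$ bounded, such that
\begin{enumerate}[(1)]
\item $H\ge Y$ on $Z$;
\item on each component of $(A,B)\setminus\cS(f^*)$, $H^{(2)}$ exists and is convex, and its knots lie in $Z\cap\{H=Y\}$;
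\item $H=Y$ and $H'=X$ at $A$ and, if $B<\infty$, at $B$;
\item at each soft knot $z\in(A,B)$, $H(z)=Y(z)$ and
\[
\gamma_z\{H^{(2)}(z+)-H^{(2)}(z-)\}=\kappa_z\{H'(z)-X(z)\}.
\]
\end{enumerate}
For every $\delta>0$,
\[
\sqrt n\,(\hat f_n-f^*)\Rightarrow H^{(2)}\quad\text{in }\mathcal C[a+\delta,b-\delta].
\]
The derivatives converge jointly with this at any point where $H^{(2)}$ is almost surely differentiable.
\end{thm}

If $f_0$ is convex, then $Z$ is everything and no knot is soft, and we recover the limit process of Chen and Wellner. If $a$ and $b$ are hard and $D_0>0$ between them, then $H$ is the cubic determined by (3), and the limit is Gaussian. An example is the uniform density on $[0,1]$, for which $f^*(t)=\frac43(1-\frac23t)_+$.

Soft knots do occur. Let $f^*$ be a mixture of two triangular densities, and let $f_0=f^*-D''$. Here $D\ge0$ is small, smooth and supported near the inner knot $z$, with $D(z)=0<D''(z)$. Condition (4) then ties the two linear pieces together.

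\begin{proof}[Proof of Theorem~\ref{thm:mis}]
Uniqueness is proved in Appendix II. By almost sure representation, we may fix an outcome for which $X_n=\sqrt n(\FF_n-F_0)\to X$ uniformly. Put
\[
H_n(t)=\sqrt n\int_0^t(\hat F_n-F^*),\qquad g_n=H_n^{(2)},\qquad G_n=H_n-\int_0^\cdot X_n=\sqrt n\,(\hat D_n-D_0).
\]
Theorem~\ref{thm:marshall} gives $\|H_n'\|_\infty\le74\|X_n\|_\infty$ and
\[
|H_n'(t+h)-H_n'(t)|\le148\sup_{|s-s'|\le h}|X_n(s)-X_n(s')|.
\]
So every subsequence has a further one along which $H_n\to H$ and $G_n\to G=H-Y$ locally uniformly, together with their derivatives. Also $\hat f_n\to f^*$ locally uniformly. On each open interval where $f^*$ is linear, $g_n$ is convex and converges locally uniformly to $H^{(2)}$. It suffices to check (1)--(4) for this $H$.

Each knot $s$ of $\hat f_n$ is a zero and a minimum of $\hat D_n$. Hence, uniformly over these knots,
\begin{equation}\label{eq:knots}
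G_n(s)=-\sqrt n\,D_0(s),\qquad G_n'(s)=-\sqrt n\,D_0'(s)+o(1).
\end{equation}
So any limit $z$ of knots of $\hat f_n$ has $z\in Z$ and $G(z)\le0$. On the other hand, $G_n\ge0$ on $Z$. This proves (1) and (2), and shows that $G=0$ on $\cS(f^*)$. Therefore $G'=0$ at every knot that is not isolated. Also $G=G'=0$ at the origin.

Now let $z$ be an isolated knot, and let $\delta>0$ be small. Integration by parts, with right derivatives, gives
\begin{equation}\label{eq:bary}
\int_{(z-\delta,z+\delta]}\sqrt n\,(z-s)\,d\hat f_n'(s)=\{g_n(z+\delta)-\delta g_n'(z+\delta)\}-\{g_n(z-\delta)+\delta g_n'(z-\delta)\}.
\end{equation}
The right side is bounded, and the mass of $d\hat f_n'$ on this interval tends to $\kappa_z$.

Suppose that $\gamma_z>0$. Then the knots $s$ in the interval tend to $z$, and $D_0'(s)\sim\gamma_z(s-z)$. By \eqref{eq:knots}, $\sqrt n\,(z-s)\to G'(z)/\gamma_z$ uniformly over them. By (2), $H^{(2)}$ is affine on each side of $z$, so the right side of \eqref{eq:bary} tends to $H^{(2)}(z+)-H^{(2)}(z-)$. This proves (4).

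Suppose that $\gamma_z=0$ and $G'(z)>0$, and take $\delta$ so small that $G'>0$ on $[z-\delta,z+\delta]$. Since $G_n(z)\ge0$, the first identity in \eqref{eq:knots} leaves no knots in $(z,z+\delta]$ for large $n$. By the second, $\sqrt n\,|D_0'(s)|$ is bounded away from zero at the knots $s\in[z-\delta,z]$. As $D_0'(s)=o(|s-z|)$, we get $\sqrt n\,(z-s)\to\infty$ uniformly over them. This contradicts \eqref{eq:bary}. The case $G'(z)<0$ is symmetric. Hence $G'(z)=0$, which completes the proof of (3).
\end{proof}

\section{Estimation of a regression function}\label{sec:reg}

We now observe $Y_i=r_0(x_i)+\epsilon_i$ for $i=1,\dots,n$, with independent errors of mean zero.

\subsection{Equispaced design}

Let $x_i=i/(n+1)$, and let the errors be identically distributed with variance $\sigma^2\in(0,\infty)$. Let $r_0$ have bounded variation on $[0,1]$. It need not be convex, and $r^*$ denotes its convex projection in $L^2(0,1)$. The estimator $\hat r_n$ studied by Balabdaoui and Rufibach (2008) and by Chen and Wellner (2016) minimizes $\frac12\int_0^1g^2-\frac1n\sum_ig(x_i)Y_i$ over convex $g$.

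\begin{thm}[Rate and asymptotic distribution]\label{thm:reg}
For $1/n\le h<\min(x,1-x)$,
\[
\big\{E|\hat r_n(x)-r^*(x)|^2\big\}^{1/2}\le\Delta_{r^*}(x,h)+C\sigma(nh)^{-1/2}+C_{r_0}(nh)^{-1},
\]
where $C_{r_0}$ depends only on $r_0$. Moreover, \eqref{eq:rootn} and Theorems~\ref{thm:local} and~\ref{thm:mis} hold for $(\hat r_n,r_0,r^*)$, with $w$ and $X$ equal to $\sigma W$. Both $0$ and $1$ are hard, and $r_0(x_0)$ need not be positive.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Put $\mathbb R_n(t)=n^{-1}\sum_{x_i\le t}Y_i$ and $R_0(t)=\int_0^tr_0\one_{[0,1]}$. The perturbations used after \eqref{eq:fit}, together with the affine ones, show that $\hat r_n$ and $r^*$ are fits to $\mathbb R_n$ and $R_0$ on $(0,1)$. Uniformly in $t$,
\[
\mathbb R_n(t)-R_0(t)=n^{-1}\sum_{x_i\le t}\epsilon_i+O(1/n).
\]
Doob's inequality on the intervals $|t-x|\le2^jh$ therefore gives
\[
\{EM_h(\mathbb R_n-R_0;x)^2\}^{1/2}\le C\sigma(nh)^{-1/2}+C_{r_0}(nh)^{-1}.
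\]
The risk bound follows from Corollary~\ref{cor:point}. The proofs of \eqref{eq:rootn} and Theorems~\ref{thm:local} and~\ref{thm:mis} use only the fit property, the bound \eqref{eq:noise}, and weak convergence of the noise. Here the last display replaces \eqref{eq:noise}, and Donsker's theorem gives the convergence. The point $1$ behaves like the origin, since $G_n(1)=0$ and $H_n'(1)=X_n(1)$.
\end{proof}

\subsection{Arbitrary design}

Let $x_1<\dots<x_n$ be arbitrary, and let $\mathcal K_n$ be the cone of vectors $(g(x_1),\dots,g(x_n))$ with $g$ convex. Suppose that $\theta=(r_0(x_j))_j\in\mathcal K_n$, and that $Ee^{t\epsilon_j}\le e^{\sigma^2t^2/2}$ for all $t$ and $j$. The classical LSE $\hat\theta$ is the Euclidean projection of $Y=(Y_j)_j$ onto $\mathcal K_n$. The one-sided local moduli of continuity are
\[
\omega_i^\pm(r)=\sup\{\pm(\vartheta_i-\theta_i):\vartheta\in\mathcal K_n,\ \|\vartheta-\theta\|\le r\},
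\]
and we write $\omega_i=\max(\omega_i^+,\omega_i^-)$.

\begin{thm}[Optimality for every design]\label{thm:design}
For every $i$, every $\nu\ge1$ and either sign,
\[
P\big\{\pm(\hat\theta_i-\theta_i)>\omega_i^\pm(C\sigma\sqrt\nu)\big\}\le e^{-\nu}.
\]
Consequently,
\[
E(\hat\theta_i-\theta_i)^2\le C\,\omega_i(\sigma)^2.
\]
If the errors are $N(0,\sigma^2)$, there is a $\vartheta\in\mathcal K_n$ such that every estimator of the $i$th coordinate has mean squared error at least $c\,\omega_i(\sigma)^2$ at $\theta$ or at $\vartheta$.
\end{thm}

Random designs without ties are covered by conditioning. Unlike Theorem~\ref{thm:reg}, this result needs a convex truth. We do not know whether it extends to misspecified models with arbitrary designs.

For the proof, regard vectors as step functions on $(0,n]$, and put $x(s)=x_{\lceil s\rceil}$. Call a function on a subinterval $J$ affine, convex or concave if it is such a function of $x(s)$. Let $P_J$ be the orthogonal projection of $L^2(0,n)$ onto the functions that are affine on $J$ and zero elsewhere. The next two lemmas are proved in Appendix IV.

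\begin{lem}\label{lem:blocks}
Let $y$ be a vector, and let $g$ be its projection onto the convex functions on an interval $I$. Then $I$ splits into finitely many intervals $J$, called blocks, such that
\begin{enumerate}[(a)]
\item $g=P_Jy$ on $J$, and $\int_J(g-y)\phi\ge0$ for every convex $\phi$;
\item $g=y$ on each block on which $y$ is convex;
\item each cell $(j-1,j)$ meets at most two blocks.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:entropy}
Let $\psi\in L^2(0,n)$, $a\in[0,n]$ and $0<\eta\le1/2$. The functions $P_I\psi-\psi\one_I$, where $I$ ranges over the intervals containing $a$, can be covered by $\eta^{-C}$ balls of radius $\eta\|\psi\|$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:design}]
Fix the sign and $\lambda>0$. Let $\vartheta$ be the projection of $\theta\pm\lambda e_i$ onto $\mathcal K_n$, where $e_i$ is the $i$th basis vector. Put $\psi=\vartheta-\theta$ and $g=\hat\theta-\theta$. The projection inequality for $\vartheta$, tested at $\hat\theta$, reads
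\begin{equation}\label{eq:dual}
\pm\lambda(\hat\theta_i-\vartheta_i)\le\langle\psi,g\rangle-\|\psi\|^2.
\end{equation}
By Lemma~\ref{lem:blocks}, $\psi$ vanishes outside the one or two blocks of $\vartheta$ that meet the $i$th cell. On each of these it is concave. So there are non-random points $a_1,a_2,a_3$ such that $\psi$ is concave on every interval having none of them in its interior.

On each block $I$ of $\hat\theta$, the function $g$ is concave. Define $\phi$ on $I$ as the projection of $\psi$ onto the concave functions on $I$. Then
\[
\int_I\psi g\le\int_I\phi g\le\int_I\phi\epsilon.
\]
The first inequality is the projection property of $\phi$. The second is Lemma~\ref{lem:blocks}(a), since $\hat\theta-Y=g-\epsilon$. Now apply Lemma~\ref{lem:blocks} to $-\psi$ on each $I$. It shows that $\phi=\psi$ except on at most three intervals $J$, each with some $a_k$ in its interior, and that $\phi=P_J\psi$ on these. Summing over the blocks,
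\[
\langle\psi,g\rangle\le\langle\psi,\epsilon\rangle+\sum_{k=1}^3\sup_{J\ni a_k}|\langle P_J\psi-\psi\one_J,\epsilon\rangle|.
\]
The process $\langle\cdot,\epsilon\rangle$ is sub-Gaussian for the metric $\sigma\|\cdot\|$. By Lemma~\ref{lem:entropy} and the tail form of Dudley's entropy bound (Vershynin, 2018, Theorem~8.1.6), there is an absolute constant $C_0$ such that $\langle\psi,g\rangle\le C_0\sigma\sqrt\nu\,\|\psi\|$ with probability at least $1-e^{-\nu}$.

The norm $\|\psi\|$ is continuous in $\lambda$ and vanishes at $\lambda=0$. It is unbounded because $\sum_j\psi_j=\pm\lambda$. Choose $\lambda$ so that $\|\psi\|=C_0\sigma\sqrt\nu$. On the event above, \eqref{eq:dual} gives
\[
\pm(\hat\theta_i-\theta_i)\le\pm(\vartheta_i-\theta_i)\le\omega_i^\pm(C_0\sigma\sqrt\nu).
\]
Since $\mathcal K_n$ is convex, $\omega_i(tr)\le t\,\omega_i(r)$ for $t\ge1$, and integration gives the risk bound. The lower bound is Le Cam's two-point inequality for $\theta$ and a vector attaining $\omega_i(\sigma)$, as in Cai and Low (2015).
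\end{proof}

\section{Appendices: proofs}

\subsection{Appendix I: the local Marshall inequality}

\begin{lem}\label{lem:spline}
Let $P$ be the orthogonal projection of $L^2[t_0,t_m]$ onto the continuous linear splines with breakpoints $t_0<\dots<t_m$. Let $J\subset[t_0,t_m]$ be an interval of length $h$, and extend $\phi=P\one_J$ by zero to $\RR$. Then
\[
\int_\RR\{h+\operatorname{dist}(t,J)\}\,|d\phi|(t)\le74h.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:spline}]
Let $B_i$ be the hat function at $t_i$, and put $l_i=t_i-t_{i-1}$ and $l_0=l_{m+1}=0$. The coefficients of $Pu=\sum c_iB_i$ solve
\[
l_ic_{i-1}+2(l_i+l_{i+1})c_i+l_{i+1}c_{i+1}=6\int uB_i.
\]
Diagonal dominance, by rows and by columns, gives
\begin{equation}\label{eq:dom}
\max_i|c_i|\le3\|u\|_\infty,\qquad\sum_i(l_i+l_{i+1})|c_i|\le6\|u\|_1.
\end{equation}
If $u=0$ on $[t_k,t_m]$, then backward induction from $i=m$ gives $|c_i|\le|c_{i-1}|/2$ for $i>k$. The mirror statement also holds.

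Let $y\in[t_{k-1},t_k]$, and consider the ramp $\rho=\sum_{i<k}B_i$. The function $\one_{[t_0,y]}-\rho$ is bounded by one and supported in $[t_{k-1},t_k]$. The coefficients of its projection are therefore at most $3$ in modulus, and at least halve at each step away from $k-1$ and $k$. Their moduli sum to at most $12$, so the projection has total variation at most $24$. Taking for $y$ the two ends of $J$, and noting that a difference of two ramps has variation at most $2$, we get $\int|d\phi|\le50$.

Now let $c_i$ be the coefficients of $\phi$. If $s\in(t_{k-1},t_k)$ lies to the right of $J$, then the variation of $\phi$ on $(s,\infty)$ is at most
\[
|c_{k-1}|+2\sum_{i\ge k}|c_i|\le4(|c_{k-1}|+|c_k|).
\]
The same bound holds for the variation on $(-\infty,s)$ if $s$ lies to the left of $J$. Integrating over $s\notin J$ and using \eqref{eq:dom}, we get $\int\operatorname{dist}(t,J)\,|d\phi|\le24h$.
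\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marshall}]
Put $X=Q_1-Q_2$ and $M=M_h(X;x)$, and let $D_1,D_2$ be the gaps.

\emph{Step 1: $I$ is bounded, and $g_1,g_2$ have finitely many knots.} Let $\mathcal V$ be the space of linear splines on $\bar I$ with knots in $\cS(g_1)\cup\cS(g_2)$. For $\phi\in\mathcal V$, put
\[
L_j(\phi)=\int_I\phi g_j-\int_ID_j\,d\phi'.
\]
Then $\int\phi g_j-L_j(\phi)\ge0$ for convex $\phi$, with equality for $\phi=g_j$. So $g_j$ minimizes $\frac12\int g^2-L_j(g)$ over the convex members of $\mathcal V$.

Extend $\phi$ by zero. Integration by parts and \eqref{eq:fit} give $L_j(\phi)=-\int_\RR Q_j\,d\phi$. Here $Q_j$ is read at each end of $I$ as its constant value on the adjoining half-line outside $I$. Since $\int_\RR d\phi=0$,
\begin{equation}\label{eq:L}
|(L_1-L_2)(\phi)|\le M\int_\RR\{h+\operatorname{dist}(t,J)\}\,|d\phi|(t).
\end{equation}

For $u\in[1,2]$, let $g_u$ be the corresponding minimizer for $L_u=(2-u)L_1+(u-1)L_2$. It depends continuously on $u$. If its set of knots is $S$, then $\int g_u\phi=L_u(\phi)$ for every spline $\phi$ with knots in $S$. Taking for $\phi$ the projection $\phi_S$ of $\one_J$ onto these splines, we find that $\int_Jg_u=L_u(\phi_S)$.

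Thus the graph of the continuous function $u\mapsto\int_Jg_u$ lies in a finite union of lines, one for each $S$. By \eqref{eq:L} and Lemma~\ref{lem:spline}, their slopes are at most $74hM$ in modulus. The function is therefore Lipschitz with this constant, which is the claim.

\emph{Step 2: $I$ is bounded.} Restrict the measure $dg_j'$ to a large compact subinterval of $I$, and move its mass to nearby points of a finite subset of $\cS(g_j)$. Keep the tangent at a fixed interior point. This gives convex splines with knots in $\cS(g_j)$ that converge to $g_j$ in $L^1(I)$, by monotone convergence for the first operation and uniform convergence for the second. They are fits, with the same gap $D_j$, to functions that converge uniformly to $Q_j$. Apply Step~1 and pass to the limit.

\emph{Step 3: $I$ is arbitrary.} Put $\chi(t)=\min\{1,(2-|t|/R)_+\}$ and $E=D_1-D_2$. On $I\cap(-2R,2R)$, the function $g_j$ is a fit with gap $\chi D_j$ to the data defined by \eqref{eq:fit}. The difference of these data is $X+((1-\chi)E)'$ on $(-2R,2R)$. Outside this interval it is frozen at the boundary values of the continuous function that equals $X+E'$ almost everywhere. The corrections vanish on $(-R,R)$ and are $o(R)$, because $E'(t)=o(|t|)$. So $M$ increases by at most $o(1)$. Apply Step~2 and let $R\to\infty$.
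\end{proof}

\subsection{Appendix II: uniqueness of the restricted invelope}

Let $H_1,H_2$ satisfy the conditions of Theorem~\ref{thm:mis}. Put $E=H_1-H_2$, $e=E^{(2)}$ and $V=E'^2-Ee$. We first show that $V$ is convex on $(A,B)$.

On a component of $(A,B)\setminus\cS(f^*)$, conditions (1) and (2) give $E\le0$ at the knots of $H_1^{(2)}$ and $E\ge0$ at those of $H_2^{(2)}$. So the measure $E\,de'$ is nonpositive, and
\[
V'=E'e-Ee',\qquad dV'=e^2\,dt-E\,de'\ge0.
\]
At a soft knot $z$, we have $E(z)=0$, and $e$ is affine on each side. Hence $V$ is continuous at $z$. By (4), the jump of $V'$ there is $(\kappa_z/\gamma_z)E'(z)^2\ge0$. This proves convexity.

Next we use the identity
\begin{equation}\label{eq:EE}
(E^2/2)''=2E'^2-V,
\end{equation}
and the fact that $E(A)=E'(A)=0$. If $V(A+)>0$, then $E^2$ would be strictly concave just to the right of $A$, starting with value and slope zero. This is impossible, so $V(A+)\le0$. If $B<\infty$, then $V(B-)\le0$ in the same way. If $B=\infty$, then $V=E'^2$ is bounded along the soft knots, so $V$ is nonincreasing.

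In either case $V\le0$ on $(A,B)$, and \eqref{eq:EE} shows that $E^2$ is convex. It vanishes at $A$, and also at $B$ or along a sequence tending to infinity. Hence $E=0$. \qed

\subsection{Appendix III: the end of the support}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
A convex density $f$ lies above its tangent at $1$ and has mass one, so the slope of this tangent is at least $-2$. Hence $f(1)^2/4\le\int_1^\infty f\le\|\sqrt f-\sqrt{f_0}\|_2^2$, which is the last assertion.

The statements below hold with probability tending to one. Put $X=\FF_n-F_0$, $\nu=2\log\log n$ and $h=\sqrt{\nu/n}$. At $x=1$ we have $p(r)\le r^2$. Apply \eqref{eq:shell} to the $O(\log n)$ radii $2^jh\le2$, and note that $X$ vanishes outside $[0,1]$. This gives $M_h(X;1)\le10h$. Since $\Delta_{f_0}(1,h)=h$, Corollary~\ref{cor:point} yields $\hat f_n(1)\le Ch$.

For the lower bound, recall that $\hat f_n$ is piecewise linear, with no knot at an observation and with its last knot $\tau$ beyond the largest observation (D\"umbgen, Rufibach and Wellner, 2007, Proposition~1). Hence $\hat D_n=\hat D_n'=0$ at every knot and on $[\tau,\infty)$. We claim that $\tau\le1+2n^{-1/3}$.

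Let $\zeta$ be the preceding knot, or zero if there is none. On $[\zeta,\tau]$, the triangle $\hat f_n$ has the same mass and mean as the data. So $\zeta+(\tau-\zeta)/3\le1$, which proves the claim if $\zeta\ge1-n^{-1/3}$. Otherwise, if $\tau>1$, then $\hat f_n$ is linear on $[1-n^{-1/3},\tau]$. By Theorem~\ref{thm:marshall}, its average over $[1-n^{-1/3},1]$ is at least $n^{-1/3}-740h$. Since $\hat f_n(1)\le Ch$, its slope is at most $-1$, and $\tau-1\le Ch$. The claim follows.

Let $n^{-1/4}\le r\le1/2$. We have $0\le\hat D_n(1-r)=\int(t-1+r)_+\,d(\hat F_n-\FF_n)$. Since $\hat f_n-f_0$ is convex on $[0,1]$, it is at most $\hat f_n(1)+|\hat f_n(\frac12)-f_0(\frac12)|$ on $[\frac12,1]$. By the claim, the range $t>1$ contributes at most $r^2\hat f_n(1)$ to the integral. Using \eqref{eq:rootn} at $\frac12$, we get, uniformly in $r$,
\[
-r^{-2}\int_0^rX(1-s)\,ds=r^{-2}\int(t-1+r)_+\,dX(t)\le\tfrac32\hat f_n(1)+O_p(n^{-1/2}).
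\]
By Koml\'os, Major and Tusn\'ady (1975), on a suitable probability space, $-\sqrt n\,X(1-s)$ is uniformly within $O_p(n^{-1/2}\log n)$ of $W(s^2)-s^2W(1)$, for a Brownian motion $W$ depending on $n$. Hence, with $\xi(r)=r^{-2}\int_0^rW(s^2)\,ds$,
\[
\tfrac32\sqrt n\,\hat f_n(1)\ge\max_{1\le k\le(\log n)/4}\xi(e^{-k})-O_p(1).
\]
By Brownian scaling, $\xi(e^{-k})$ is a stationary Gaussian sequence, and its covariance at lag $k$ lies between $0$ and $e^{-k}/3$. By Berman (1964), the maximum of $N$ of its terms is $(1+o_p(1))\{2\operatorname{Var}\xi(1)\log N\}^{1/2}$. This gives the lower bound.
\end{proof}

\subsection{Appendix IV: arbitrary designs}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
On $I$, the residual $g-y$ is orthogonal to the affine functions. The function $D(t)=\int_I(t-x(s))_+(g-y)(s)\,ds$ is nonnegative, and it vanishes at each design point $x_j$ where the slope of $g$ changes. Its one-sided derivatives there give
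\[
\int_{I\cap(0,j-1]}(g-y)\le0\le\int_{I\cap(0,j]}(g-y).
\]
So there is a $\tau\in[j-1,j]$ such that $g-y$ integrates to zero over $I\cap(0,\tau]$. Since $D(x_j)=0$, so does $x(g-y)$.

Cut $I$ at one such $\tau$ for each change of slope; this gives (c). On a resulting block $J$, the function $g$ is affine and $g-y$ is orthogonal to the affine functions. Also $\int_J(t-x)_+(g-y)=D(t)\ge0$ for $t$ between the extreme values of $x$ on $J$. This proves (a). For (b), take $\phi=y-g$ in (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Take $\|\psi\|=1$. Call a quantity \emph{polynomial} if it is at most $\eta^{-C}$. It suffices to give a polynomial covering at radius $C\eta$.

Split $I$ at $a$ into a left part $L$ and a right part $R$. The functions $\psi\one_L$ are covered by $O(\eta^{-2})$ balls of radius $\eta$, by discretizing $\int_L\psi^2$, and so are the functions $\psi\one_R$. It remains to cover the functions $P_I\psi$.

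For an interval $J$, let $m_J$ be its length and $\bar x_J=\av_Jx$. Put $v_J=(x-\bar x_J)\one_J$ and $S_J=\|v_J\|^2$. Write $\hat w=w/\|w\|$, omitting zero vectors. Within each of the four families $\{\one_L\}$, $\{\one_R\}$, $\{v_L\}$, $\{v_R\}$, we have
\[
\langle w,w'\rangle=\min(\|w\|^2,\|w'\|^2).
\]
Define the \emph{scale} of $w$ to be $\lfloor\log_2\|w\|\rfloor$. The identity has two consequences for each family.
\begin{enumerate}[(i)]
\item The unit vectors $\hat w$ of a given scale are covered by $O(\eta^{-2})$ balls of radius $\eta$.
\item Only $O(\eta^{-2})$ scales contain a $w$ with $|\langle\psi,\hat w\rangle|\ge\eta$. Indeed, unit vectors of scales $j$ and $k$ have inner product at most $2^{1-|j-k|}$, so the Gram matrix of a set of representatives has bounded norm.
\end{enumerate}

Put $d=\bar x_R-\bar x_L$. We have $P_I\psi=\langle\psi,\hat\one_I\rangle\hat\one_I+\langle\psi,\hat v_I\rangle\hat v_I$, and the orthogonal decompositions
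\[
\one_I=\one_L+\one_R,\qquad v_I=v_L+v_R-\frac{m_Rd}{m_I}\one_L+\frac{m_Ld}{m_I}\one_R.
\]
In particular, $S_I=S_L+S_R+m_Lm_Rd^2/m_I$. So $P_I\psi$ is a sum of at most twenty terms $\beta\beta'\langle\psi,\hat w\rangle\hat w'$. Here $w,w'$ are among the four vectors, and $\beta,\beta'\in[-1,1]$ are the coefficients of $\hat w,\hat w'$, either both in $\hat\one_I$ or both in $\hat v_I$. A term has norm less than $\eta$ unless $|\beta|$, $|\beta'|$ and $|\langle\psi,\hat w\rangle|$ are all at least $\eta$. By (i) and (ii), it suffices to show that when $|\beta|,|\beta'|\ge\eta$, each scale of $w$ is compatible with only polynomially many scales of $w'$.

A coefficient of modulus at least $\eta$ has the following consequences. For $\hat\one_L$ in $\hat\one_I$, it gives $\eta^2m_I\le m_L\le m_I$. For $\hat v_L$ in $\hat v_I$, it gives $\eta^2S_I\le S_L\le S_I$. For $\hat\one_L$ in $\hat v_I$, it gives
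\begin{equation}\label{eq:link}
m_R\ge\eta^2m_I,\qquad\eta^2\le\frac{S_I}{m_Ld^2}\le\eta^{-2}.
\end{equation}
The same holds with $L$ and $R$ interchanged. This settles the cases in which $w,w'$ are both indicators or both centered functions. By symmetry, the mixed case reduces to the following claim.

\emph{Among the intervals satisfying \eqref{eq:link}, if either $m_L$ or $S_I$ is fixed up to a polynomial factor, then $\lfloor\log_2d\rfloor$ takes only polynomially many values.}

Shift $x$ so that $x\le0$ to the left of $a$ and $x\ge0$ to the right. Choose $J\in\{L,R\}$ with $|\bar x_J|\ge d/2$; by \eqref{eq:link}, $m_J\ge\eta^2m_L$. It is enough to bound the length $N$ of a sequence $I_1,\dots,I_N$ of such intervals with $d_{k+1}\ge8d_k$ and with all $J_k$ on the same side of $a$.

For such a sequence, $|\bar x_{J_{k+1}}|\ge4|\bar x_{J_k}|$. Hence $J_k\subset J_{k+1}$ and $|\bar x_{J_{k+1}}-\bar x_{J_k}|\ge3d_{k+1}/8$. The between-group sum of squares for the partition of $J_{k+1}$ into $J_k$ and its complement gives
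\[
S_{I_{k+1}}\ge S_{J_{k+1}}\ge\frac{(\bar x_{J_{k+1}}-\bar x_{J_k})^2}{1/m_{J_k}-1/m_{J_{k+1}}}.
\]
Rearranging, summing and using \eqref{eq:link}, we obtain
\[
\sum_{k=2}^N\frac{d_k^2}{S_{I_k}}\le\frac8{m_{J_1}}\le8\eta^{-4}\frac{d_1^2}{S_{I_1}}.
\]
Each term on the left is at least $d_1^2/S_{I_1}$ divided by a polynomial factor. If $S_I$ is fixed, this follows from $d_k\ge d_1$. If $m_L$ is fixed, it follows from \eqref{eq:link}. Hence $N$ is polynomial.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BR} Balabdaoui, F. and Rufibach, K. (2008). A second Marshall inequality in convex estimation. \emph{Statist. Probab. Lett.} \textbf{78}, 118--126.

\bibitem{Be} Bellec, P. C. (2018). Sharp oracle inequalities for least squares estimators in shape restricted regression. \emph{Ann. Statist.} \textbf{46}, 745--780.

\bibitem{Ber} Berman, S. M. (1964). Limit theorems for the maximum term in stationary sequences. \emph{Ann. Math. Statist.} \textbf{35}, 502--516.

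\bibitem{CL} Cai, T. T. and Low, M. G. (2015). A framework for estimation of convex functions. \emph{Statist. Sinica} \textbf{25}, 423--456.

\bibitem{Ca} Cator, E. (2011). Adaptivity and optimality of the monotone least-squares estimator. \emph{Bernoulli} \textbf{17}, 714--735.

\bibitem{Ch} Chatterjee, S. (2024). Minmax trend filtering: generalizations of total variation denoising via a local minmax/maxmin formula. arXiv:2410.03041.

\bibitem{CW} Chen, Y. and Wellner, J. A. (2016). On convex least squares estimation when the truth is linear. \emph{Electron. J. Stat.} \textbf{10}, 171--209. arXiv:1411.4626.

\bibitem{Ci} Ciesielski, Z. (1963). Properties of the orthonormal Franklin system. \emph{Studia Math.} \textbf{23}, 141--157.

\bibitem{DHS} Deng, H., Han, Q. and Sen, B. (2020). Inference for local parameters in convexity constrained models. arXiv:2006.10264.

\bibitem{Do} Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} \textbf{22}, 238--270.

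\bibitem{DFJ} D\"umbgen, L., Freitag, S. and Jongbloed, G. (2004). Consistency of concave regression with an application to current-status data. \emph{Math. Methods Statist.} \textbf{13}, 69--81.

\bibitem{DRW} D\"umbgen, L., Rufibach, K. and Wellner, J. A. (2007). Marshall's lemma for convex density estimation. \emph{IMS Lecture Notes Monogr. Ser.} \textbf{55}, 101--107.

\bibitem{GS} Ghosal, P. and Sen, B. (2017). On univariate convex regression. \emph{Sankhy\=a A} \textbf{79}, 215--253.

\bibitem{GJWa} Groeneboom, P., Jongbloed, G. and Wellner, J. A. (2001a). A canonical process for estimation of convex functions: the ``invelope'' of integrated Brownian motion $+t^4$. \emph{Ann. Statist.} \textbf{29}, 1620--1652.

\bibitem{GJWb} Groeneboom, P., Jongbloed, G. and Wellner, J. A. (2001b). Estimation of a convex function: characterizations and asymptotic theory. \emph{Ann. Statist.} \textbf{29}, 1653--1698.

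\bibitem{GuS} Guntuboyina, A. and Sen, B. (2015). Global risk bounds and adaptation in univariate convex regression. \emph{Probab. Theory Related Fields} \textbf{163}, 379--411.

\bibitem{Ja} Jankowski, H. (2014). Convergence of linear functionals of the Grenander estimator under misspecification. \emph{Ann. Statist.} \textbf{42}, 625--653.

\bibitem{KMT} Koml\'os, J., Major, P. and Tusn\'ady, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{32}, 111--131.

\bibitem{Mam} Mammen, E. (1991). Nonparametric regression under qualitative smoothness assumptions. \emph{Ann. Statist.} \textbf{19}, 741--759.

\bibitem{Mas} Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} \textbf{18}, 1269--1283.

\bibitem{PS} Passenbrunner, M. and Shadrin, A. (2014). On almost everywhere convergence of orthogonal spline projections with arbitrary knots. \emph{J. Approx. Theory} \textbf{180}, 77--89.

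\bibitem{Pe} Peng, J. (2026). Sup-norm convergence rates of nonparametric least squares estimators via local perturbations. arXiv:2612.09358.

\bibitem{VW} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.

\bibitem{Ve} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

\bibitem{WS} Wang, X. and Shen, J. (2012). Uniform convergence and rate adaptive estimation of a convex function. arXiv:1205.0023.

\end{thebibliography}
\end{document}
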